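\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rr}{\mathbf r}
\newcommand{\Sp}{\mathbf S}
\newcommand{\ee}{\mathbf e}
\newcommand{\cc}{\mathbf c}

\begin{document}

\title{Soliton surfaces of the Fokas--Lenells equation:\\ Gaussian curvature and embedded knotted tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sym--Tafel formula assigns a surface in Euclidean three-space to each solution of an integrable equation. For the gauged Fokas--Lenells equation only the local geometry of these surfaces has been examined. We first obtain their fundamental forms, area and Gaussian curvature in closed form, correcting the expressions in the literature. We then prove that the surfaces can be compact, free of self-intersections and knotted. Every torus knot is the core of an embedded real-analytic torus which is a soliton surface of this equation, and so are infinitely many knots that are not torus knots. The tori are thin tubes obtained from finite-gap solutions of genus three. Their limiting cross-section is a Cassini oval, whose modulus is fixed by the relation $2\mathsf E=\mathsf K$ between complete elliptic integrals.
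\end{abstract}

\section{Introduction}

Ultrashort pulses in an optical fibre require corrections to the nonlinear Schr\"odinger equation. The Fokas--Lenells equation (FLE) \cite{Fokas,LF,Lenells} retains two of them, self-steepening and spatio-temporal dispersion, and remains integrable. A gauge transformation and a change of variables bring it to the gauged FLE,
\begin{equation}\label{FLE}
q_{\xi\tau}=q-2i|q|^2q_\xi .
\end{equation}

Integrable equations are tied to surface theory by the Sym--Tafel formula \cite{Sym,RS}. Talukdar, Dutta, Saharia and Nandy \cite{TDSN} applied it to eq.~\eqref{FLE}. They gave expressions for the fundamental forms (FFs) and the area, and left the Gaussian curvature as a ratio of determinants. The associated spin equation and curve motions are studied in \cite{Dutta,ZBYM,RTLS}. None of these works decides whether such a surface can close up.

For other equations this question has a long history. The surfaces of the sine-Gordon equation have negative curvature, so they are never closed and regular. The elliptic sinh-Gordon equation gives tori of constant mean curvature \cite{Wente,PS,Bobenko}, but by Alexandrov's theorem none is embedded. For the Pohlmeyer--Lund--Regge equation, Kogo \cite{Kogo} recently found criteria for periodicity in each variable and left the existence of doubly periodic surfaces open. Knots are known to occur for closed \emph{curves}: elastic rods realize all torus knots \cite{IS}, and finite-gap vortex filaments realize cable knots \cite{CI}.

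In this manuscript we show that the gauged FLE has closed soliton surfaces which are embedded and knotted. To the best of our knowledge, no closed soliton surface of this equation was known before. A \emph{spiral knot} \cite{Brothers,Bode} is the closure of a power of a braid word in which every generator occurs once, with exponent $\pm1$.

\begin{theorem}\label{main}
Let $\mathcal K$ be
\begin{itemize}
\item[(a)] any torus knot, of either handedness, or the unknot; or
\item[(b)] a member of a certain infinite family of distinct spiral knots, none of which is a torus knot.
\end{itemize}
Then eq.~\eqref{FLE} has a bounded real-analytic solution on $\mathbb R^2$ whose soliton surface is doubly periodic and is an embedded torus. This torus bounds a solid torus with core $\mathcal K$. For each $\mathcal K$ there is a continuum of non-congruent such tori.
\end{theorem}

The manuscript is arranged as follows. Section 2 gives the FFs and characterizes the surfaces. Sections 3 and 4 give the area and the Gaussian curvature. Section 5 derives closing conditions, Section 6 solves them and proves the theorem, and Section 7 concludes.

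We identify $\mathbb R^3=\mathbb R\times\mathbb C$ with $su(2)$ by
\[
(a,z)=\begin{pmatrix} ia& z\\ -z^*&-ia\end{pmatrix},\qquad \ee=(1,0).
\]
The scalar product is $V\cdot V'=-\frac12\operatorname{Tr}(VV')$. The commutator is $[V,V']=2V\times V'$, where
\[
(a,z)\times(a',z')=\big(\Im(z^*z'),\ i(az'-a'z)\big).
\]
In this notation the Lax pair of eq.~\eqref{FLE} \cite{Talukdar} reads
\begin{equation}\label{Lax}
\Psi_\xi=L\Psi,\quad \Psi_\tau=M\Psi,\qquad
L=\Big(-\frac{\zeta^2}{2},\ \zeta q_\xi\Big),\quad
M=\Big(\frac1{2\zeta^2}-|q|^2,\ -\frac{iq}{\zeta}\Big).
\end{equation}
We take the spectral parameter $\zeta>0$ and $\Psi\in SU(2)$.

\section{Fundamental Form}

The soliton surface of $q$ is
\begin{equation}\label{Sym}
\rr=\Psi^{-1}\Psi_\zeta .
\end{equation}
We write $\mathbf v\simeq V$ when $\mathbf v=\Psi^{-1}V\Psi$. In that case
\begin{equation}\label{rule}
\mathbf v_\xi\simeq V_\xi+2V\times L,\qquad \mathbf v_\tau\simeq V_\tau+2V\times M .
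\end{equation}

\subsection{The first fundamental form (1FF)}

Differentiating eq.~\eqref{Sym} gives
\[
\rr_\xi\simeq L_\zeta=(-\zeta,\ q_\xi),\qquad \rr_\tau\simeq M_\zeta=(-\zeta^{-3},\ i\zeta^{-2}q).
\]
The 1FF $E\,d\xi^2+2F\,d\xi\,d\tau+G\,d\tau^2$ therefore has the coefficients
\begin{equation}\label{first}
E=\zeta^2+|q_\xi|^2,\qquad F=\frac{1+\Im(q^*q_\xi)}{\zeta^2},\qquad G=\frac1{\zeta^6}+\frac{|q|^2}{\zeta^4}.
\end{equation}
This corrects \cite{TDSN}, where $\Im(q^*q_\xi)$ carries a factor $-2$ and $|q|^2$ is divided by $\zeta^5$.

\subsection{The second fundamental form (2FF)}

Put
\[
w=q_\xi-i\zeta^2q,\qquad J=\zeta\Re(q^*q_\xi)=\zeta\Re(q^*w),\qquad W=\sqrt{|w|^2+J^2}.
\]
Then $\rr_\xi\times\rr_\tau\simeq\zeta^{-3}(J,iw)$. The surface is thus regular exactly where $w\ne0$, and its unit normal there is $\hat n\simeq(J,iw)/W$. Eq.~\eqref{rule}, together with eq.~\eqref{FLE} for the last formula, gives
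\[
\rr_{\xi\xi}\simeq(0,w_\xi),\qquad \rr_{\xi\tau}\simeq-\zeta^{-2}(2J,iw),\qquad
\rr_{\tau\tau}\simeq-\zeta^{-4}\big(0,\ w_\tau+2i|q|^2w\big).
\]
With $\phi=\arg w$, the 2FF $d^2\rr\cdot\hat n$ has the coefficients
\begin{equation}\label{second}
E'=\frac{|w|^2\phi_\xi}{W},\qquad F'=-\frac{|w|^2+2J^2}{\zeta^2W},\qquad
G'=-\frac{|w|^2(\phi_\tau+2|q|^2)}{\zeta^4W}.
\end{equation}

\subsection{Characterization of the surfaces}

The substitution $(q,\xi,\tau)\mapsto(\zeta q,\zeta^2\xi,\zeta^{-2}\tau)$ preserves eq.~\eqref{FLE}. It turns the surface at $\zeta$ into a dilated copy at $\zeta=1$, so it suffices to describe the latter. Let $\Sp=\Psi^{-1}\ee\Psi$ be the spin field of \cite{Dutta,RTLS}. At $\zeta=1$, eq.~\eqref{rule} gives $\Sp_\xi\simeq(0,2iq_\xi)$ and $\Sp_\tau\simeq(0,2q)$. Hence
\begin{equation}\label{Lel}
\rr_\xi=-\Sp-\tfrac12\,\Sp\times\Sp_\xi,\qquad \rr_\tau=-\Sp+\tfrac12\,\Sp\times\Sp_\tau .
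\end{equation}
This is an analogue of the Lelieuvre formulas for pseudospherical surfaces, and it has a converse.

\begin{proposition}\label{conv}
Let a smooth map $\rr$ and a unit vector field $\Sp$ satisfy eq.~\eqref{Lel} on $\mathbb R^2$. Then, up to a rigid motion, $\rr$ is the soliton surface at $\zeta=1$ of a solution $q$ of eq.~\eqref{FLE}. If $\Sp$ is real analytic, so is $q$.
\end{proposition}

\begin{proof}
Choose $\Psi\in SU(2)$, as regular as $\Sp$, with $\Sp=\Psi^{-1}\ee\Psi$. We may multiply $\Psi$ on the left by a diagonal factor. Using this freedom we arrange that $\Psi_\xi\Psi^{-1}=(-\frac12,z)$, and we write $\Psi_\tau\Psi^{-1}=(\kappa,-iq)$. Compatibility gives
\[
\kappa_\xi=-2\Re(z^*q),\qquad z_\tau+iq_\xi-q-2i\kappa z=0 .
\]
Eq.~\eqref{Lel} says that $\rr_\xi\simeq(-1,z)$ and $\rr_\tau\simeq(-1,iq)$. The complex component of $\rr_{\xi\tau}=\rr_{\tau\xi}$ is
\[
z_\tau-2q-2i\kappa z=iq_\xi-2iz-q .
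\]
The last two displays give $z=q_\xi$. Then $\kappa+|q|^2$ depends on $\tau$ only, and a further diagonal factor depending on $\tau$ makes it equal to $\frac12$. We have recovered eq.~\eqref{Lax} at $\zeta=1$, and the second compatibility equation is eq.~\eqref{FLE}. The soliton surface of $q$ built on this frame has the same first derivatives as $\rr$.
\end{proof}

Eq.~\eqref{Lel} is invariant under $(\rr,\Sp)(\xi,\tau)\mapsto-(\rr,\Sp)(\tau,\xi)$. So the mirror image of a soliton surface is again a soliton surface.

\section{Surface Area}

From the expression for $\rr_\xi\times\rr_\tau$ we have $EG-F^2=\zeta^{-6}W^2$. The area is therefore
\[
A=\frac1{\zeta^3}\iint\sqrt{|q_\xi-i\zeta^2q|^2+\frac{\zeta^2}{4}\big(\partial_\xi|q|^2\big)^2}\ d\xi\,d\tau .
\]

\section{Gaussian Curvature}

We substitute eq.~\eqref{second} into $K=(E'G'-F'^2)/(EG-F^2)$. At every regular point this gives
\begin{equation}\label{Gauss}
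K=-\zeta^2\,\frac{|w|^4\,\phi_\xi\,(\phi_\tau+2|q|^2)+(|w|^2+2J^2)^2}{(|w|^2+J^2)^2}.
\end{equation}
As a check, a plane wave has $J=0$, and its dispersion relation is $\phi_\xi(\phi_\tau+2|q|^2)=-1$. Its surface is therefore flat.

\section{Closing Conditions}

We use polynomial Killing fields, as in the theory of constant mean curvature and harmonic tori \cite{PS,BFPP}. The corresponding finite-gap solutions of the FLE are studied in \cite{ZFH}. Closing conditions of the kind below go back to \cite{Bobenko,GS}. We derive the version that we need.

\subsection{Polynomial Killing fields}

Put $\lambda=\zeta^2$ and fix $g\ge1$. Consider matrix polynomials
\[
X(\zeta)=\sum_{j=0}^{2g+2}X_j\zeta^j=\big(\alpha(\lambda),\ \zeta\beta(\lambda)\big).
\]
Here $\alpha=\sum\alpha_j\lambda^j$ is real and monic of degree $g+1$, and $\beta=\sum\beta_j\lambda^j$ is complex of degree at most $g$. We have $X^2=-R(\lambda)I$, where $R$ is the polynomial equal to $\alpha^2+\lambda|\beta|^2$ for real $\lambda$.

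Let the subscript $+$ denote the part with positive powers of $\zeta$, and $-$ the remainder. For $1\le j\le g$ define
\begin{equation}\label{flows}
\partial_{t_j}X=[U_j,X]=[V_j,X],\qquad U_j=-\tfrac12(\lambda^{-j}X)_+,\quad V_j=\tfrac12(\lambda^{-j}X)_- .
\end{equation}
The two expressions for the flow show that it preserves the form of $X$ and the coefficient $\alpha_0$. It also preserves $R$, which bounds $X$, so it is complete. With $\mathcal P=\frac12\lambda^{-j}X$ and $\mathcal Q=\frac12\lambda^{-l}X$ we have
\[
\partial_{t_j}U_l-\partial_{t_l}U_j+[U_l,U_j]=\big([\mathcal P,\mathcal Q]-[\mathcal P_-,\mathcal Q_-]\big)_+=0 .
\]
Hence the flows commute, and $\partial_{t_j}\Phi=U_j\Phi$ has a solution with $\Phi|_{t=0}=I$. If $X^0$ is the initial value of $X$, then $X=\Phi X^0\Phi^{-1}$.

Now take $g=3$ and $(t_1,t_2,t_3)=(y,0,\xi)$, and put $\Psi=\Phi\exp(yX^0/2\lambda)$. Then
\[
\Psi_\xi\Psi^{-1}=U_3=-\tfrac12(\lambda,\ \zeta\beta_3),\qquad
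\Psi_y\Psi^{-1}=V_1=\tfrac12\big(\alpha_0\lambda^{-1}+\alpha_1,\ \zeta^{-1}\beta_0\big).
\]
At $\zeta=1$ the map $\rr=\Psi^{-1}\Psi_\zeta$ satisfies
\begin{equation}\label{tangents}
\rr_\xi\simeq(-1,-\tfrac12\beta_3),\qquad \rr_y\simeq(-\alpha_0,-\tfrac12\beta_0).
\end{equation}
Also $\Sp\times\Sp_\xi\simeq(0,\beta_3)$ and $\Sp\times\Sp_y\simeq(0,-\beta_0)$. So if $\alpha_0\ne0$, eq.~\eqref{Lel} holds with $\tau=\alpha_0y$. By Proposition~\ref{conv}, $\rr$ is a real-analytic soliton surface of eq.~\eqref{FLE}.

We shall take initial data with $\beta$ real. They are encoded by the polynomial $f(\zeta)=\alpha(\zeta^2)+i\zeta\beta(\zeta^2)$, and then $R(\zeta^2)=f(\zeta)f(-\zeta)$. Any monic $f$ of degree $2g+2$ with real even coefficients and imaginary odd coefficients is allowed.

\subsection{Periods}

Keep $g=3$ and assume $R(1)\neq0$. Let $\Gamma=\sum n_j\Gamma_j$ be an integer combination of disjoint, positively oriented Jordan curves that are symmetric about the real axis. The curves avoid $0$ and the roots of $R$, and the point $1$ lies outside them. Each carries a single-valued branch $\rho$ of $\sqrt R$ that is real at its real points. Define
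\[
\langle v\rangle=\frac1{2\pi i}\oint_\Gamma\frac{v(\mu)\,d\mu}{\rho(\mu)},\qquad
\Omega(\lambda)=\frac{\rho(\lambda)}{\lambda}\Big\langle\frac{\mu}{\lambda-\mu}\Big\rangle ,
\]
where either branch $\rho(\lambda)$ is used near $\lambda=1$. By symmetry, the moments $\langle\mu^j\rangle$ are real, and so is $\Omega$ for real $\lambda$.

\begin{lemma}\label{period}
Suppose that
\begin{equation}\label{closing}
\langle\mu\rangle=0,\qquad \Omega(1)\in\mathbb Z,\qquad \Omega'(1)=0 .
\end{equation}
Then $\Pi=2\pi(\langle\mu^2\rangle,\langle1\rangle)$ is a period of $\rr(\xi,y)$ and of the coefficients of $\alpha$.
\end{lemma}

\begin{proof}
The Cauchy integral $C(\lambda)=\langle(\lambda-\mu)^{-1}\rangle$ jumps by $\pm n_j/\rho$ across $\Gamma_j$. Since $(X^0/\rho)^2=-I$, the matrix $\exp(\pi CX^0)$ jumps only by the factor $(-1)^{n_j}$. Multiplying it by this factor inside each $\Gamma_j$ gives an entire function $\mathcal E(\zeta)$.

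The matrix $\Phi$ is entire in $\zeta$ and equals $I$ at $\zeta=0$. The matrix $\tilde\Phi=\Phi\exp(\frac12\sum t_j\lambda^{-j}X^0)$ solves $\partial_{t_j}\tilde\Phi=V_j\tilde\Phi$, so it is holomorphic and invertible at $\zeta=\infty$. Put $t^\circ=2\pi(\langle1\rangle,\langle\mu\rangle,\langle\mu^2\rangle)$. At infinity,
\[
\pi C-\tfrac12\sum t^\circ_j\lambda^{-j}=O(\lambda^{-4}),\qquad X^0=O(\lambda^4).
\]
Hence the entire function
\[
\Phi(t+t^\circ)\,\mathcal E\,\Phi(t)^{-1}
=\tilde\Phi(t+t^\circ)\exp\Big[\Big(\pi C-\tfrac12\sum t^\circ_j\lambda^{-j}\Big)X^0\Big]\tilde\Phi(t)^{-1}
\]
is bounded. By Liouville's theorem it equals its value at $\zeta=0$, which is a constant diagonal matrix $D$. Thus $X(t+t^\circ)=DX(t)D^{-1}$, and $\alpha$ is periodic.

Since $t^\circ_2=0$ and $C-\langle1\rangle/\lambda=\Omega/\rho$, we obtain near $\zeta=1$
\[
\Psi(\,\cdot+\Pi)=D\,\Psi\,\mathcal M,\qquad \mathcal M=\cos(\pi\Omega)\,I-\sin(\pi\Omega)\,X^0/\rho .
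\]
Eq.~\eqref{closing} gives $\mathcal M=\pm I$ and $\mathcal M_\zeta=0$ at $\zeta=1$. So $\rr$ is periodic.
\end{proof}

\subsection{The flow of genus one}

Both the core and the cross-section of our tori will come from the case $g=1$. In that case we write $B=(\lambda^2+u\lambda+b,\ \zeta(\gamma_0+\gamma_1\lambda))$ in place of $X$. Eq.~\eqref{flows} becomes
\begin{equation}\label{one}
\dot u=-\Im(\gamma_1^*\gamma_0),\qquad \dot\gamma_1=-i(\gamma_0-u\gamma_1),\qquad \dot\gamma_0=ib\gamma_1 .
\end{equation}
Conservation of $\det B=\lambda^4+R_3\lambda^3+R_2\lambda^2+R_1\lambda+b^2$ gives
\begin{equation}\label{ints}
|\gamma_1|^2=R_3-2u,\qquad |\gamma_0|^2=R_1-2bu,\qquad 2\Re(\gamma_1^*\gamma_0)=R_2-2b-u^2 .
\end{equation}
Hence $\dot u^2=(R_3-2u)(R_1-2bu)-\frac14(R_2-2b-u^2)^2$. By eq.~\eqref{one}, $\ddot u$ is half the $u$-derivative of this quartic.

Take the initial data
\begin{equation}\label{fout}
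f_0(\zeta)=(\zeta^2+ip\zeta-s)(\zeta^2+i\epsilon\zeta-\ell),
\end{equation}
with real $p,s,\epsilon,\ell$. Then $b=s\ell$ and $u(0)=-s-\ell-p\epsilon$. The determinant is
\[
Q=Q_1Q_2,\qquad Q_1=(\lambda-s)^2+p^2\lambda,\qquad Q_2=(\lambda-\ell)^2+\epsilon^2\lambda .
\]
Comparing coefficients, the quartic factors as
\[
4\dot u^2=\big[p^2\epsilon^2-(u+s+\ell)^2\big]\big[(u-s-\ell)^2-(4s-p^2)(4\ell-\epsilon^2)\big].
\]
The second bracket will be positive in all our cases. Therefore
\begin{equation}\label{theta}
u=-s-\ell-p\epsilon\cos\theta,\qquad
\dot\theta=\tfrac12\sqrt{(u-s-\ell)^2-(4s-p^2)(4\ell-\epsilon^2)},\qquad\theta(0)=0 .
\end{equation}
For small $\epsilon$ we have $\dot\theta=\omega+O(\epsilon)$, where $\omega=\sqrt{Q_1(\ell)}$.

\section{Knotted Tori}

We choose $R$ of degree eight with four roots close to $\lambda=0$. These roots govern a small cross-section, and the other four govern the core. One cycle $\Gamma$ will close the cross-section and a second will close the core.

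\subsection{The cross-section}

For $0<k<1$ put $p_\pm=\sqrt{1+k}\pm\sqrt{1-k}$ and
\[
f_*=(\zeta^2+ip_+\zeta-1)(\zeta^2+ip_-\zeta-1),\qquad P_*(\nu)=\nu^4+(4k^2-2)\nu^2+1 .
\]
Then $f_*(\zeta)f_*(-\zeta)=P_*(\zeta^2)$. Solve eq.~\eqref{one} with the data $f_*$, calling the time $Y$, and put
\begin{equation}\label{Z}
\chi=\int_0^Yu\,dY,\qquad Z=\frac{\gamma_1e^{-i\chi}}{2i},\qquad\text{so that}\quad \dot Z=-\tfrac12\gamma_0e^{-i\chi}.
\end{equation}
Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $k$.

\begin{lemma}\label{oval}
The function $Z$ has period $4\mathsf K$. It parametrizes regularly, once per period, the simple closed Cassini oval $|Z^2+k|=1$.
\end{lemma}

\begin{proof}
Here $b=1$, $R_1=R_3=0$ and $p_+p_-=2k$. Put $\varkappa=|Z|^2$ and $\psi=\arg Z$. Eqs.~\eqref{ints} and \eqref{theta} give
\[
\varkappa=-\frac u2=1+k\cos\theta,\qquad |\dot Z|=|Z|,\qquad
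\dot\psi=-\frac{\Re(\gamma_1^*\gamma_0)}{|\gamma_1|^2}=\frac{\varkappa^2+1-k^2}{2\varkappa}>0 .
\]
The function $v=(\varkappa^2-1+k^2)/2\varkappa$ satisfies $\dot\psi^2=v^2+1-k^2$ and $dv/d\varkappa=\dot\psi/\varkappa$. Hence
\[
(dv/d\psi)^2=(\dot\varkappa/\varkappa)^2=4(1-\dot\psi^2)=4(k^2-v^2).
\]
Initially $v=k$ and $\psi=-\pi/2$, and $v$ is not constant on any interval. So $v=-k\cos2\psi$, which is the equation $|Z^2+k|=1$. The curve is a graph over $\psi$, because $v$ is an increasing function of $\varkappa$. Finally $\dot\psi^2=1-k^2\sin^22\psi$, which gives the period.
\end{proof}

The roots of $P_*$ are $\pm\sqrt{1-k^2}\pm ik$. Join conjugate roots by vertical cuts and take the branch $\sqrt{P_*}\sim\nu^2$ at infinity, which is even. Let $\Delta_+$ surround the right cut within the right half-plane. Let $\Delta_-$ be its image under $\nu\mapsto-\nu$, and put $\Delta=\Delta_+-\Delta_-$. For real polynomials $P=\nu^4+d_3\nu^3+d_2\nu^2+d_1\nu+1$ near $P_*$, define
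\[
I_j=\frac1{2\pi i}\oint_\Delta\frac{\nu^j\,d\nu}{\sqrt{P(\nu)}} .
\]
The function $2\mathsf E-\mathsf K$ of $k$ has negative derivative and runs from $\pi/2$ to $-\infty$. From now on $k$ is its unique zero, which is also the modulus of Euler's figure-eight elastica.

\begin{lemma}\label{moments}
At $P=P_*$ we have $I_0=2\mathsf K/\pi$ and $I_1=I_2=I_3=0$. The Jacobian of $(I_1,I_2,I_3)$ with respect to $(d_1,d_2,d_3)$ is invertible there.
\end{lemma}

\begin{proof}
Odd integrands have zero integral over $\Delta$, so $I_1=I_3=0$. An even integrand gives twice its integral over $\Delta_+$. We deform $\Delta_+$ to the imaginary axis, after subtracting $1$ from the integrand in the case of $I_2$. On this axis $\sqrt{P_*(it)}=-\sqrt{\mathcal D}$ with $\mathcal D=(1+t^2)^2-4k^2t^2$. For any modulus we obtain
\[
I_0=\frac2\pi\int_0^\infty\frac{dt}{\sqrt{\mathcal D}}=\frac{2\mathsf K}\pi,\qquad
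I_2=\frac2\pi\int_0^\infty\Big(1-\frac{t^2}{\sqrt{\mathcal D}}\Big)dt=\frac2\pi(2\mathsf E-\mathsf K).
\]
To evaluate the integrals put $t=\tan(a/2)$ and $\delta=\sqrt{1-k^2\sin^2a}$. Then $dt/\sqrt{\mathcal D}=da/2\delta$ and $d(t\delta)/da=\delta+(t^2-1)/2\delta$. For our modulus it follows that $I_2=0$ and $\partial I_2/\partial d_2\ne0$.

The derivative $\partial I_j/\partial d_l$ depends only on $j+l$, and at $P_*$ it vanishes for odd $j+l$. Also, $P'/\sqrt P$ has zero integral over $\Delta$, so identically
\[
4I_3+3d_3I_2+2d_2I_1+d_1I_0=0 .
\]
Let $(d_1',d_2',d_3')$ lie in the kernel of the Jacobian. Differentiating the identity gives $d_1'I_0=0$, so $d_1'=0$. The variations of $I_2$ and $I_1$ are then $d_2'\,\partial I_2/\partial d_2$ and $d_3'\,\partial I_2/\partial d_2$. Hence $d_2'=d_3'=0$.
\end{proof}

\subsection{Solution of the closing conditions}

For $P$ near $P_*$, let $f_P$ be the monic quartic whose roots are the square roots, in the lower half-plane, of the roots of $P$. It is an allowed polynomial, it depends analytically on $P$, and $f_P(0)=1$. At $P=P_*$ it equals $f_*$. With $f_0$ as in eq.~\eqref{fout} and a small $\eta>0$, we take the initial data
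\begin{equation}\label{data}
f(\zeta)=\eta^4f_P(\zeta/\eta)\,f_0(\zeta),\qquad\text{so that}\quad R(\lambda)=\eta^8P(\lambda/\eta^2)\,Q(\lambda),\quad \alpha_0=b\eta^4 .
\end{equation}
We replace the parameter $p>0$ by $x=s-p^2/2$, so that $Q_1=\lambda^2-2x\lambda+s^2$. The six unknowns are $d_1,d_2,d_3,x,s,\ell$. We will have $x$ near $1$, $s>1$ and $\ell\ne0,1$. In particular $\alpha_0\ne0$.

\medskip\noindent\emph{The short cycle.} Take $\Gamma=\eta^2\Delta$, with $\rho=\eta^4\sqrt{P(\nu)}\sqrt{Q(\eta^2\nu)}$ for $\mu=\eta^2\nu$, and with $\sqrt{Q(0)}=b$. We impose $\langle\mu\rangle=\Omega(1)=\Omega'(1)=0$. This is equivalent to $\langle\mu^j(1-\mu)^{-2}\rangle=0$ for $j=1,2,3$, that is,
\begin{equation}\label{short}
\frac1{2\pi i}\oint_\Delta\frac{b\,\nu^j\,d\nu}{(1-\eta^2\nu)^2\sqrt{P(\nu)}\sqrt{Q(\eta^2\nu)}}=0,\qquad j=1,2,3 .
\end{equation}
These equations are analytic at $\eta=0$, where they become $I_1=I_2=I_3=0$.

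\medskip\noindent\emph{The long cycle.} Let $m,n,N$ be positive integers, with $m<n$ coprime and $m<N$. Take $\Gamma=n\Gamma_\ell+N\Gamma_0$, where $\Gamma_\ell$ and $\Gamma_0$ are small fixed circles around $\ell$ and $0$. On these circles and near $1$, choose the branch that tends to $\mu^2(\mu-\ell)\sqrt{Q_1(\mu)}$ as $\eta,\epsilon\to0$, with $\sqrt{Q_1}>0$ on the real axis. We impose
\begin{equation}\label{long}
\langle\mu\rangle=0,\qquad\Omega(1)=m,\qquad\Omega'(1)=0 .
\end{equation}
At $\eta=\epsilon=0$ the integrals are residues:
\[
\langle\mu\rangle=\frac1\ell\Big(\frac n\omega-\frac Ns\Big),\qquad\langle\mu^2\rangle=\frac n\omega,\qquad
\Omega(\lambda)=\sqrt{Q_1(\lambda)}\,\Big(\frac Ns+\lambda\langle\mu\rangle\Big).
\]
So eq.~\eqref{long} and its linearization reduce to
\begin{equation}\label{reduced}
x=1,\qquad\frac{\sqrt{s^2-1}}s=\frac mN,\qquad\frac{\sqrt{(\ell-1)^2+s^2-1}}s=\frac nN .
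\end{equation}
This system is triangular, with nonzero diagonal derivatives when $\ell\ne1$. Its solutions are
\[
x=1,\qquad s=\frac N{\sqrt{N^2-m^2}},\qquad\ell=1\pm\sqrt{\frac{n^2-m^2}{N^2-m^2}} .
\]
We use two choices, corresponding to the two parts of the theorem.
\begin{itemize}
\item[(a)] Take $N=n$ and the plus sign. Then $\ell=2$.
\item[(b)] Take $(m/n,N/n)$ near $(3/5,5/8)$ and the minus sign. At that point $s=25/7$ and $\ell=-25/7$, so $s+\ell=0$.
\end{itemize}

After division of eq.~\eqref{long} by $n$, the six equations \eqref{short} and \eqref{long} are analytic in the unknowns and in $\eta^2,\epsilon^2,m/n,N/n$. At $\eta=0$ the first three involve only $d_1,d_2,d_3$, and the last three only $x,s,\ell$. By Lemma~\ref{moments} and eq.~\eqref{reduced}, the Jacobian is invertible at $\eta=\epsilon=0$.

The implicit function theorem now gives a solution for small $\eta$ and $0\le\epsilon\le\epsilon_0$. It is analytic in $\eta^2,\epsilon^2,m/n,N/n$, and it has $P=P_*$ when $\eta=0$. In case (b), $\epsilon_0$ is uniform for $(m/n,N/n)$ near $(3/5,5/8)$.

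By Lemma~\ref{period}, the surface has two periods. Fix $m,n,N,\epsilon$, and put $Y=b\eta^2y$. For the short cycle, $\langle\mu^j\rangle=\eta^{2j-2}(I_j/b+O(\eta^2))$. In the coordinates $(\xi,Y)$ the two periods are therefore analytic in $\eta^2$ and of the form
\begin{equation}\label{lattice}
(\Xi,0)+O(\eta^2),\qquad(0,4\mathsf K)+O(\eta^2).
\end{equation}
Here $\Xi$ is continuous in $\epsilon$ and equals $2\pi n/\omega$ at $\epsilon=0$. We take $\epsilon_0$ small enough that $\Xi>0$.

\subsection{Embeddedness}

In terms of coefficients, the two flows are
\[
2\partial_yX_j=[X_0,X_{j+2}]+[X_1,X_{j+1}]+[X_2,X_j],\qquad
2\partial_\xi X_j=-[X_8,X_{j-2}]-[X_7,X_{j-1}].
\]
Put $X_j=b\eta^{4-j}\hat X_j$ for $j\le3$. In the variables $\hat X_0,\dots,\hat X_3,X_4,\dots,X_8$ and the times $(\xi,Y)$, these equations are polynomial in $\eta$. So is the frame equation
\[
\Psi_Y=\tfrac12\big(\eta^2\zeta^{-2}\hat X_0+\eta\zeta^{-1}\hat X_1+\hat X_2\big)\Psi .
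\]
The rescaled initial data \eqref{data} are analytic at $\eta=0$. At $\eta=0$ we have $X_4=b\ee$, and the system separates as follows.
\begin{itemize}
\item The polynomial $\sum_{j\le3}\hat X_j\zeta^j+\ee\zeta^4$ is independent of $\xi$. As a function of $Y$ it solves eq.~\eqref{one} with the data $f_*$.
\item On $Y=0$, the polynomial $B=\sum_{j\ge4}X_j\zeta^{j-4}$ solves eq.~\eqref{one} in the time $\xi$ with the data $f_0$. In the $Y$ direction it is only conjugated by diagonal matrices.
\item The frame is $\Psi=e^{\chi(Y)\ee/2}\,\Psi_c(\xi)$, with $\chi$ from eq.~\eqref{Z} and $\Psi_c=\Psi|_{Y=0}$.
\end{itemize}
Thus $\rr$ is analytic in $(\xi,Y,\eta)$ up to $\eta=0$. There it collapses to the curve
\[
\cc(\xi)=\Psi_c^{-1}\partial_\zeta\Psi_c\big|_{\zeta=1}.
\]
Letting $\eta\to0$ in Lemma~\ref{period} shows that $\cc$ and the coefficient $u$ of $B$ have period $\Xi$.

\begin{proposition}\label{embed}
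Suppose that $\cc$ embeds $\mathbb R/\Xi\mathbb Z$. Then for all small $\eta>0$ the surface $\rr$ is an embedded torus, and it bounds a solid torus whose core is isotopic to $\cc$.
\end{proposition}

\begin{proof}
By eq.~\eqref{lattice}, a linear change of variables $I+O(\eta^2)$ defines $\rr$ on the fixed torus $\mathbb R/\Xi\mathbb Z\times\mathbb R/4\mathsf K\mathbb Z$. On this torus $\rr=\cc(\xi)+\eta\,\rr_1+O(\eta^2)$ in the $C^2$ norm. Eqs.~\eqref{tangents} and \eqref{Z} give $\partial_Y\rr_1=\Psi_c^{-1}(0,\dot Z)\Psi_c$. Hence
\[
\rr_1=\mathbf a(\xi)+\Psi_c^{-1}\big(0,Z(Y)\big)\Psi_c
\]
for some vector function $\mathbf a$. By Lemma~\ref{oval}, each curve $\rr_1(\xi,\cdot)$ is a Cassini oval in a plane orthogonal to $\Sp=\Psi_c^{-1}\ee\Psi_c$.

By eq.~\eqref{tangents}, $\cc_\xi\cdot\Sp=-1$. So orthogonal projection maps this plane isomorphically onto the normal plane of $\cc$. Write $\rr_1^\perp$ for the projection of $\rr_1$. Then $(\xi,Y)\mapsto(\xi,\rr_1^\perp)$ embeds the torus in the normal bundle of $\cc$. Its image bounds one disc in each fibre. The centres of these discs form a section, which is isotopic to the zero section.

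Identify a tubular neighbourhood of $\cc$ with a part of the normal bundle, and dilate the fibres by $1/\eta$. As $\eta\to0$, the map $\rr$ then converges in $C^1$ to the embedding just described. A map $C^1$-close to an embedding of a compact surface is itself an embedding, and is ambient isotopic to it.
\end{proof}

\subsection{The knot type of the core}

In this subsection $\eta=0$, and $u,\gamma_0,\gamma_1,\theta$ refer to $B$. The core is close to a multiply covered circle, as are the filaments of \cite{CI}. We describe it in cylindrical coordinates adapted to the Killing field, following the treatment of rods in \cite{LS}.

Differentiating $B^0=\Psi_c^{-1}B\Psi_c$ with respect to $\zeta$ gives, at $\zeta=1$,
\[
B^0_\zeta=\Psi_c^{-1}B_\zeta\Psi_c+2B^0\times\cc .
\]
After a translation of $\cc$, the vector $-2B^0\times\cc$ is therefore the component of $\Psi_c^{-1}B_\zeta\Psi_c$ orthogonal to $B^0$. Let $(\varrho,\varphi,h)$ be cylindrical coordinates about the axis $\mathbb RB^0$. At $\zeta=1$ we have
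\[
B=(1+u+b,\ \gamma_0+\gamma_1),\qquad B_\zeta=(4+2u,\ \gamma_0+3\gamma_1),\qquad\cc_\xi\simeq(-1,-\tfrac12\gamma_1).
\]
Also $|B|^2=Q(1)$ and $B\cdot B_\zeta=Q'(1)$. By eq.~\eqref{ints}, all scalar products of these three vectors are polynomials in $u$. In particular $\varrho^2\varphi_\xi$ is a polynomial in $u$, and
\begin{equation}\label{cyl}
4Q(1)\,\varrho^2=(u-1-b)^2+\text{const},\qquad4\sqrt{Q(1)}\,h_\xi=u^2+\text{const}.
\end{equation}

At $\epsilon=0$ the function $u$ is constant, so the closed curve $\cc$ is a circle. Here $p^2=2(s-1)$ and $B^0=(\lambda-\ell)(\lambda-s,\zeta p)$. These give
\[
\varrho^2=\frac1{2(s-1)},\qquad|\cc_\xi|^2=\frac{s+1}2,\qquad|\varphi_\xi|=\sqrt{s^2-1}.
\]
By eq.~\eqref{reduced}, $\Xi|\varphi_\xi|=2\pi m$. Also $\theta(\Xi)=\omega\Xi=2\pi n$.

Decrease $\epsilon_0$ so that $\varrho$ and $\varphi_\xi$ never vanish for $\epsilon\le\epsilon_0$. Choose the sense of $\varphi$ so that it increases, and set $\varphi(0)=h(0)=0$. The increments of $\varphi$ and $\theta$ over the period $\Xi$ are multiples of $2\pi$ and are continuous in $\epsilon$. So they remain $2\pi m$ and $2\pi n$. Since $\varphi_\xi$, $h_\xi$ and $\dot\theta$ are functions of $\cos\theta$, we obtain the following for $0<\epsilon\le\epsilon_0$.
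\begin{itemize}
\item The variable $\vartheta=n\varphi/m$ is an odd increasing function of $\theta$. The difference $\vartheta-\theta$ is $2\pi$-periodic and $O(\epsilon)$.
\item The radius $\varrho$ is even and $2\pi$-periodic in $\vartheta$. It is strictly monotone on $[0,\pi]$, because $u-1-b=-(1+s)(1+\ell)+O(\epsilon)$ is nonzero in both cases (a) and (b).
\item The height $h$ is odd and $2\pi$-periodic in $\vartheta$.
\end{itemize}
Integrating eq.~\eqref{cyl} with eq.~\eqref{theta}, the constant being fixed by periodicity, gives
\begin{equation}\label{height}
h=\frac{p\epsilon\sin\theta}{8\omega\sqrt{Q(1)}}\Big[4(s+\ell)+p\epsilon\cos\theta+O\big(\epsilon|s+\ell|+\epsilon^2\big)\Big].
\end{equation}
The error term carries the factor $\sin\theta$ because it vanishes at $\theta=0$ and $\theta=\pi$. In case (b), all these estimates are uniform in $(m/n,N/n)$.

Now project $\cc$ to the plane $h=0$. Two parameters $\vartheta,\vartheta'\in\mathbb R/2\pi n\mathbb Z$ have the same image exactly when
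\[
\vartheta'-\vartheta\in\frac{2\pi n}m\mathbb Z\qquad\text{and}\qquad\vartheta'\equiv\pm\vartheta\pmod{2\pi}.
\]
Since $m$ and $n$ are coprime, the plus sign forces $\vartheta'=\vartheta$. The minus sign gives double points at $\vartheta\equiv\pm\pi j\,m^{-1}$ for $j=1,\dots,m-1$. Thus there are $m-1$ concentric circles, each carrying $n$ crossings. On the $j$-th circle the two strands have the heights $\pm h_j$, where $h_j=h|_{\vartheta=\pi j/m}$.

If no $h_j$ vanishes, $\cc$ is therefore embedded. It is then the closure of the $m$-strand braid
\begin{equation}\label{braid}
\Big(\prod_{j\ \rm odd}\sigma_j^{e_j}\prod_{j\ \rm even}\sigma_j^{e_j}\Big)^n ,
\end{equation}
where $e_j=\operatorname{sgn}h_j$ up to a sign common to all $j$.

\medskip\noindent\emph{Case (a).} Here $s+\ell>0$ at $\epsilon=0$. By eq.~\eqref{height}, all $h_j$ are positive for small $\epsilon>0$. The diagram is then the standard diagram of the $(m,n)$ torus knot or of its mirror image. For $m=1$ it is the unknot. All coprime $m<n$ are allowed, and the other handedness follows from the remark after Proposition~\ref{conv}.

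\medskip\noindent\emph{Case (b).} Fix a small $\epsilon_1<\epsilon_0$. For every sufficiently large prime $n$, choose an odd $m\ge3$ and an $N$ with $(m/n,N/n)$ within $\epsilon_1^2$ of $(3/5,5/8)$. At $\epsilon=\epsilon_1$ we then have $s+\ell=O(\epsilon_1^2)$. The bracket in eq.~\eqref{height} equals $p\epsilon_1(\cos\theta+O(\epsilon_1))$, so $h_1>0>h_{m-1}$.

Each $h_j$ is analytic in $\epsilon\in(0,\epsilon_0)$, and we claim that it is not identically zero. If $s+\ell\ne0$ at $\epsilon=0$, this follows from eq.~\eqref{height} as $\epsilon\to0$. Otherwise $s+\ell=O(\epsilon^2)$, and it follows from $\cos(\pi j/m)\ne0$, which holds because $m$ is odd. So there is an $\epsilon$ near $\epsilon_1$ for which no $h_j$ vanishes and both signs occur. The core is then a spiral knot \eqref{braid} with $j_-$ negative exponents $e_j$, where $0<j_-<m-1$.

To see that it is not a torus knot we use three known results. A braid diagram is homogeneous if every generator occurs in it, always with the same sign, as in eq.~\eqref{braid}.
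\begin{itemize}
\item Seifert's algorithm applied to a homogeneous diagram gives a surface of minimal genus \cite{Cromwell}.
\item The Rasmussen invariant of a knot with a homogeneous diagram equals $\mathrm{wr}-O+2O_+-1$ \cite{Abe}. Here $\mathrm{wr}$ is the writhe, $O$ is the number of Seifert circles, and $O_+$ is the number of connected components of the diagram after all negative crossings are smoothed.
\item The Rasmussen invariant of a torus knot equals twice its genus in absolute value \cite{Rasmussen}.
\end{itemize}
Our diagram has $n(m-1)$ crossings, with $O=m$, $O_+=j_-+1$ and $\mathrm{wr}=n(m-1-2j_-)$. So twice the genus is $(n-1)(m-1)$, while the Rasmussen invariant is $(n-1)(m-1-2j_-)$. The latter is smaller in absolute value, so the core is not a torus knot. The genus tends to infinity with $n$, so infinitely many distinct knots occur.

\medskip
In both cases Proposition~\ref{embed} gives an embedded soliton torus with the required core, for every small $\eta>0$. The solution $q$ is real analytic by Proposition~\ref{conv}. It is bounded because $|q|^2=G-1$ is doubly periodic. The area of the torus is positive, continuous in $\eta$, and tends to zero with $\eta$. It therefore takes a continuum of values, and so a continuum of the tori are non-congruent. This proves Theorem~\ref{main}.\hfill$\square$

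\section{Conclusion}

We have obtained the 1FF, 2FF, area and Gaussian curvature of the soliton surfaces of the gauged FLE in closed form, and have characterized these surfaces by eq.~\eqref{Lel}. Our main result is global: the family contains embedded real-analytic tori whose cores realize every torus knot and infinitely many other knots. The construction applies only to sufficiently thin tubes, and gives no explicit bound on their thickness. Whether every knot type occurs remains open.

\begin{thebibliography}{99}
\bibitem{Fokas} A. S. Fokas, On a class of physically important integrable equations, \emph{Physica D} 87 (1995) 145.
\bibitem{LF} J. Lenells and A. S. Fokas, On a novel integrable generalization of the nonlinear Schr\"odinger equation, \emph{Nonlinearity} 22 (2009) 11.
\bibitem{Lenells} J. Lenells, Exactly solvable model for nonlinear pulse propagation in optical fibers, \emph{Stud. Appl. Math.} 123 (2009) 215.
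\bibitem{Sym} A. Sym, Soliton surfaces and their applications, \emph{Lecture Notes in Physics} 239 (Springer, 1985) 154.
\bibitem{RS} C. Rogers and W. K. Schief, \emph{B\"acklund and Darboux Transformations} (Cambridge University Press, 2002).
\bibitem{TDSN} S. Talukdar, R. Dutta, G. K. Saharia and S. Nandy, Fokas-Lenells derivative nonlinear Schr\"odinger equation its associated soliton surfaces and Gaussian curvature, arXiv:2406.03203.
\bibitem{Dutta} R. Dutta, S. Talukdar, G. K. Saharia and S. Nandy, Fokas-Lenells equation, dark soliton and gauge equivalent spin equation, \emph{Opt. Quantum Electron.} 55 (2023) 1183.
\bibitem{ZBYM} M. Zhassybayeva, G. Bekova, K. Yesmakhanova and R. Myrzakulov, Integrable motions of curves of the induced Fokas-Lenells equation, \emph{Optik} 286 (2023) 170979.
\bibitem{RTLS} R. Ramakrishnan, S. Talukdar, M. Lakshmanan and A. Saxena, Integrable motion of curves associated with the Fokas-Lenells equation and related spin system, arXiv:2606.04059.
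\bibitem{Wente} H. C. Wente, Counterexample to a conjecture of H. Hopf, \emph{Pacific J. Math.} 121 (1986) 193.
\bibitem{PS} U. Pinkall and I. Sterling, On the classification of constant mean curvature tori, \emph{Ann. of Math.} 130 (1989) 407.
\bibitem{Bobenko} A. I. Bobenko, All constant mean curvature tori in $R^3$, $S^3$, $H^3$ in terms of theta-functions, \emph{Math. Ann.} 290 (1991) 209.
\bibitem{Kogo} Y. Kogo, Finite-gap solutions of the Pohlmeyer--Lund--Regge equation and the associated Lund--Regge surfaces, arXiv:2604.24129.
\bibitem{IS} T. A. Ivey and D. A. Singer, Knot types, homotopies and stability of closed elastic rods, \emph{Proc. London Math. Soc.} 79 (1999) 429.
\bibitem{CI} A. Calini and T. Ivey, Finite-gap solutions of the vortex filament equation: isoperiodic deformations, arXiv:nlin/0612065.
\bibitem{Brothers} N. Brothers et al., Spiral knots, \emph{Missouri J. Math. Sci.} 22 (2010) 10.
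\bibitem{Bode} B. Bode, M. R. Dennis, D. Foster and R. P. King, Knotted fields and explicit fibrations for lemniscate knots, arXiv:1611.02563.
\bibitem{Talukdar} S. Talukdar, R. Dutta, G. K. Saharia and S. Nandy, Multi soliton solutions of the Fokas--Lenells equation using modified bilinear method and conservation laws, \emph{J. Opt.} 53 (2024) 4150.
\bibitem{BFPP} F. E. Burstall, D. Ferus, F. Pedit and U. Pinkall, Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras, \emph{Ann. of Math.} 138 (1993) 173.
\bibitem{ZFH} P. Zhao, E. Fan and Y. Hou, Algebro-geometric solutions and their reductions for the Fokas-Lenells hierarchy, \emph{J. Nonlinear Math. Phys.} 20 (2013) 355.
\bibitem{GS} P. G. Grinevich and M. U. Schmidt, Closed curves in $R^3$: a characterization in terms of curvature and torsion, the Hasimoto map and periodic solutions of the filament equation, arXiv:dg-ga/9703020.
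\bibitem{LS} J. Langer and D. A. Singer, Lagrangian aspects of the Kirchhoff elastic rod, \emph{SIAM Rev.} 38 (1996) 605.
\bibitem{Cromwell} P. R. Cromwell, Homogeneous links, \emph{J. London Math. Soc.} 39 (1989) 535.
\bibitem{Abe} T. Abe, The Rasmussen invariant of a homogeneous knot, arXiv:1003.5392.
\bibitem{Rasmussen} J. Rasmussen, Khovanov homology and the slice genus, \emph{Invent. Math.} 182 (2010) 419.
\end{thebibliography}

\end{document}
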